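\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Subcriticality of Fractional Hardy Weights]{Subcriticality and the Phases of Hardy Weights for Fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Riesz kernels $k_\al$ of a graph give Hardy weights $k_{\al-\s}/k_\al$ for the fractional Laplacian $L^\s$. Under two-sided heat kernel bounds, Hake, Keller and Pogorzelski classified these weights up to a threshold $\al_0$. We prove that they are subcritical beyond it. We then drop all assumptions on the graph and determine exactly what the decay of the return probability says about the weights. One explicit integral test characterizes the decay rates which force subcriticality, a second one those which force criticality, and for all other rates both cases occur. On vertex-transitive graphs a single test decides all values of $\al$ but at most one.
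\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main results}

A Hardy weight is optimal in the sense of Devyver, Fraas and Pinchover \cite{DFP14} if it cannot be enlarged and the inequality has no minimizer. The corresponding theory on graphs was developed in \cite{KPP18,KPP20}. For fractional Laplacians there is a natural family of candidates, the quotients $w_{\s,\al}=k_{\al-\s}/k_\al$ of Riesz kernels. They are an instance of a construction of Bogdan, Dyda and Kim \cite{BDK16}, and were studied on $\Z$ in \cite{CR18,KN23}.

On $\Z^d$ the family is completely understood \cite{HKPa}. It is positive critical below a threshold $\al_0$, null-critical at $\al_0$ and subcritical above $\al_0$. The last statement is derived from the exact constant in the asymptotics of $w_{\s,\al}$, which is not available on general graphs. In \cite[Theorem~3]{HKPb}, Hake, Keller and Pogorzelski obtained the first two statements for Ahlfors regular graphs with two-sided heat kernel bounds, leaving the range $\al>\al_0$ open. The later papers \cite{HKPc,DKP26} construct other optimal weights by the supersolution method.

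In this paper we settle the open range, and we study the whole family on arbitrary graphs. Subcriticality turns out to be delicate. If the return probability decays like $t^{-\theta}$, then the lattice picture is forced when $\theta\le1$, and it can fail for every $\theta>1$. This is a special case of a classification which covers all decay rates.

We now fix the setting. Let $X$ be countable and $m:X\to(0,\infty)$. Let $(b,c)$ be a connected graph over $(X,m)$ as in \cite{KLW21}. Thus $b\ge0$ is symmetric with zero diagonal and summable rows, and $c\ge0$. The Laplacian $L$ on $\ell^2(X,m)$ is the operator of the closure of
\[
Q(f)=\frac12\sum_{x,y\in X}b(x,y)(f(x)-f(y))^2+\sum_Xcf^2
\]
on the space $C_c(X)$ of finitely supported functions. Let $p_t(x,y)$ be the kernel of $P_t=e^{-tL}$ with respect to $m$. We fix $o\in X$ and call $p(t)=p_t(o,o)$ the \emph{return probability}. For $a>0$ let
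\[
K_a(x,y)=\frac1{\Gamma(a)}\int_0^\infty p_t(x,y)t^{a-1}\,dt,\qquad k_a=K_a(\cdot,o).
\]
Given $\s>0$, we call $\al>\s$ \emph{admissible} if $k_\al(o)<\infty$, and then we set
\[
w_{\s,\al}=\frac{k_{\al-\s}}{k_\al}.
\]
We write $\al_{\max}=\sup\{a\mid k_a(o)<\infty\}$ and always assume that $\al$ is admissible.

A function $w\ge0$ is a \emph{Hardy weight} for $L^\s$ if $\|L^{\s/2}\varphi\|^2\ge\sum_Xw\varphi^2m$ for all $\varphi\in D(L^{\s/2})$. It is \emph{subcritical} if there is a Hardy weight $w'\ge w$ with $w'\ne w$, and \emph{critical} otherwise. A critical weight $w_{\s,\al}$ is \emph{positive critical} if $k_\al\in\ell^2(X,w_{\s,\al}m)$. Otherwise it is \emph{null-critical} or \emph{optimal}. For $\s\le1$ these are the notions of \cite{HKPb}, since $C_c(X)$ is a form core and $k_\al$ is the ground state, see \cite[Theorem~24, Proposition~27]{HKPb}. Our proofs work for all $\s>0$.

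A \emph{profile} is a function $\psi(t)=\int e^{-t\lambda}\,d\nu(\lambda)$, $t\ge0$, where $\nu\neq0$ is a finite measure on $(0,\infty)$ and $\int_0^\infty t^{\al-1}\psi(t)\,dt<\infty$. By the spectral theorem $p$ is a profile. To a profile we attach
\begin{gather*}
U(T)=\int_0^T\psi(t)\,dt,\qquad R(T)=\int_T^\infty t^{\al-1}\psi(t)\,dt,\\
S(T)=R(T)+T^{\s-1}\int_0^Tt^{\al-\s}\psi(t)\,dt,
\end{gather*}
and the two test integrals
\[
W(\psi)=\int_1^\infty\frac{dT}{T^{1+\al-\s}R(T)},\qquad
W^*(\psi)=\int_1^\infty\frac{T^{\s-2}\,U(T)}{S(T)^2}\,dT .
\]
The second formula is used for $\s<1$ only. For $\s\ge1$ we set $W^*(\psi)=\infty$. Unless stated otherwise, $U,R,S$ refer to $\psi=p$.

Our first result needs no assumption on the graph.

\begin{theorem}[Phases on arbitrary graphs]\label{t:general}
The function $w_{\s,\al}$ is a Hardy weight for $L^\s$.
\begin{itemize}
\item[(a)] It is subcritical if $W^*(p)<\infty$.
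\item[(b)] It is critical if $W(p)=\infty$.
\item[(c)] It is positive critical if and only if $\int_1^\infty t^{2\al-\s-1}p(t)\,dt<\infty$.
\item[(d)] If it is critical, then so is $w_{\s,\al'}$ for all $\al'\in(\s,\al)$.
\end{itemize}
\end{theorem}

For $\s<1$, part (c) is a reformulation of \cite[Theorem~2]{HKPb}. By (c) and (d) there are always two thresholds
\[
\al_0=\frac{\al_{\max}+\s}2\le\al_1\le\al_{\max}.
\]
The weights are positive critical on $(\s,\al_0)$, null-critical on $(\al_0,\al_1)$ and subcritical on $(\al_1,\al_{\max})$.

The main result says that neither test can be improved for any profile. A graph with root $o$ is of \emph{type} $\psi$ if there is $C\ge1$ with
\[
C^{-1}\psi(Ct)\le p(t)\le C\psi(t/C),\qquad t\ge0 .
\]

\begin{theorem}[Classification by the return probability]\label{t:class}
Let $0<\s<\al$ and let $\psi$ be a profile.
\begin{itemize}
\item[(a)] The weight $w_{\s,\al}$ is subcritical on every graph of type $\psi$ if and only if $W^*(\psi)<\infty$. Otherwise it is critical on a star of type $\psi$.
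\item[(b)] The weight $w_{\s,\al}$ is critical on every graph of type $\psi$ if and only if $W(\psi)=\infty$. Otherwise it is subcritical on a half-line of type $\psi$.
\end{itemize}
\end{theorem}

So the gap between the two tests can only be closed by geometric information. One such piece of information is a \emph{near-diagonal lower bound}: there are $\kappa,t_0>0$ and sets $B_t\ni o$, increasing in $t\ge t_0$, with
\begin{equation}\label{e:NL}\tag{NL}
p_t(x,y)\ge\kappa p(t)\quad\text{for }x,y\in B_t,\qquad m(B_t)p(t)\ge\kappa .
\end{equation}
Another one is symmetry. We call the graph \emph{vertex-transitive} if $c=0$ and the bijections preserving $b$ and $m$ act transitively on $X$. This includes all irreducible symmetric random walks on countable groups, with arbitrary jump distribution. We write $\lesssim$ and $\asymp$ for one-sided and two-sided estimates up to positive constants.

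\begin{theorem}[Graphs with a single test]\label{t:single}
The weight $w_{\s,\al}$ is subcritical if and only if $W(p)<\infty$, provided one of the following holds.
\begin{itemize}
\item[(i)] $U(T)\lesssim Tp(T)$ for $T\ge1$.
\item[(ii)] The graph satisfies \eqref{e:NL}.
\item[(iii)] The graph is vertex-transitive and $p(t)\lesssim p(2t)$.
\end{itemize}
On an arbitrary vertex-transitive graph and for fixed $\s$, the equivalence holds for all admissible $\al$ with at most one exception.
\end{theorem}

The exception does occur, see Example~\ref{ex:hier}.

Finally, we return to \cite[Theorem~3]{HKPb}. Its hypotheses are as follows. The graph has an intrinsic metric $\varrho$ of jump size $1$. With $|x|=\varrho(o,x)$ one has $\liminf_{|x|\to\infty}|x|^{-1}\log m(x)\ge0$, and $m(\{|x|\le r\})\asymp r^d$ for large $r$. Moreover, for $1\le|x|\le t$,
\begin{equation}\label{e:HB}\tag{HB}
t^{-d/\beta}e^{-c_1(|x|^\beta/t)^{1/(\beta-1)}}\lesssim p_t(x,o)\lesssim t^{-d/\beta}e^{-c_2(|x|^\beta/t)^{1/(\beta-1)}},
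\end{equation}
where $d\ge1$, $\beta\ge2$ and $c_1,c_2>0$. These hypotheses imply $p(t)\asymp t^{-d/\beta}$ for $t\ge 1$.

\begin{theorem}[Power laws]\label{t:power}
Let $p(t)\asymp t^{-\theta}$ for $t\ge1$ and $\s<\al<\theta$. Then $w_{\s,\al}$ is positive critical for $\al<\al_0=(\theta+\s)/2$ and null-critical for $\al=\al_0$. For $\al>\al_0$ the following holds.
\begin{itemize}
\item[(a)] Under the hypotheses of \cite[Theorem~3]{HKPb}, the weight is subcritical.
\item[(b)] If $\theta\le1$ or $\al>\theta-(1-\s)/2$, then it is subcritical without any further hypothesis.
\item[(c)] If $\theta>1$ and $\al\le\theta-(1-\s)/2$, then it is null-critical on some graphs with $p(t)\asymp t^{-\theta}$ and subcritical on others.
\end{itemize}
\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorem~3]{HKPb}, the weight $w_{\s,\al_0}$ is therefore the only optimal member of the family. The stars behind (c) are not locally finite and may have a killing term at their center.
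\end{remark}

The proofs translate criticality into recurrence of an auxiliary graph built from the Green's function. This is the Birman--Schwinger principle followed by a ground state transform. The closest earlier idea is due to Takeda and Uemura \cite{TU23}, who deduce criticality from a uniform bound on the Green energy between the sets of an exhaustion and their complements. Most of our work goes into the opposite direction, that is, into proving transience.
\bigskip

{\bf Organization of the article.}
Section~\ref{s:green} introduces the auxiliary graph and proves parts (b), (c) and (d) of Theorem~\ref{t:general}. Section~\ref{s:sub} contains two criteria for subcriticality, from which we derive Theorem~\ref{t:general}~(a) and Theorems~\ref{t:single} and~\ref{t:power}~(a). The extremal graphs for Theorem~\ref{t:class} are constructed in Section~\ref{s:extremal}. Section~\ref{s:examples} completes the proof of Theorem~\ref{t:power} and gives examples.

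\section{The Green graph and criticality}\label{s:green}

In this section we reduce the problem to a question of recurrence and prove the statements on critical weights. From now on we abbreviate
\[
\ga=\al-\s,\qquad g=k_\ga,\qquad h=k_\al,\qquad w=g/h .
\]

\subsection{Preliminaries}
We write $\ip f{f'}=\sum_Xff'm$ whenever the sum has non-negative terms or converges absolutely. Kernels act with respect to $m$. The following facts can be found in \cite{KLW21}.

The kernel $p_t$ is symmetric and strictly positive for $t>0$, and $P_t1\le1$. It is the transition density of the minimal Markov chain $(Y_t)$ which jumps from $x$ to $y$ at rate $b(x,y)/m(x)$ and is killed at rate $c(x)/m(x)$. If $\tau_z$ is the hitting time of $z$, the strong Markov property gives
\begin{equation}\label{e:markov}
p_t(x,y)\ge\Ex_x\big[p_{t-\tau_z}(z,y);\,\tau_z\le t\big],
\end{equation}
with equality if every path from $x$ to $y$ meets $z$.

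We have $p_t(x,y)\le1/m(y)$ and
\[
p(t+2)\ge p_1(o,x)m(x)p_t(x,y)m(y)p_1(y,o).
\]
Hence $K_a$ is finite everywhere for $a\le\al$. In particular $p_t(x,x)\to0$ as $t\to\infty$, so $L$ is injective. Tonelli's theorem and the beta integral give
\begin{equation}\label{e:comp}
K_aK_{a'}=K_{a+a'},\qquad\text{and hence}\qquad k_{a+a'}\ge m(o)k_{a'}(o)\,k_a .
\end{equation}
Thus $h=K_\s g$. Being Laplace transforms, profiles are decreasing and log-convex.

A connected graph without killing term and with energy $\E$ is \emph{recurrent} if $\E$ has no non-trivial Hardy weight on $C_c(X)$. This is equivalent to the existence of a \emph{null-sequence}, that is, of $f_n\in C_c(X)$ with $0\le f_n\le1$, $f_n\to1$ pointwise and $\E(f_n)\to0$ \cite[Theorem~6.1]{KLW21}. It is enough that $\E(f_n)$ stays bounded \cite[Lemma~5]{HKPb}. In particular, graphs of finite total edge weight are recurrent.

\subsection{The Green graph}
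The \emph{Green graph} of $w$ has the edge weights
\[
J(x,y)=m(x)g(x)K_\s(x,y)g(y)m(y),\qquad x\ne y .
\]
Its degree is at most $ghm$, and its energy is
\[
\E(f)=\tfrac12\ip g{V_f},\qquad V_f(x)=\sum_{y\in X}K_\s(x,y)g(y)(f(x)-f(y))^2m(y).
\]

\begin{lemma}\label{l:BS}
The function $w$ is a Hardy weight. It is critical if and only if $J$ is recurrent.
\end{lemma}

\begin{proof}
Let $v>0$. By duality, $v$ is a Hardy weight if and only if
\[
|\ip\phi\varphi|\le\|v^{-1/2}\phi\|\,\|L^{\s/2}\varphi\|,\qquad\phi\in C_c(X),\ \varphi\in D(L^{\s/2}).
\]
The operator $L^{\s/2}$ has dense range, and $\|L^{-\s/2}\phi\|^2=\ip\phi{K_\s\phi}$. So the condition is equivalent to $\ip\phi{K_\s\phi}\le\ip\phi{\phi/v}$ on $C_c(X)$. For $\phi=gf$ with $f\in C_c(X)$, expanding the square gives
\begin{equation}\label{e:expand}
\E(f)=\ip{gh}{f^2}-\ip{gf}{K_\s(gf)}=\ip\phi{\phi/w}-\ip\phi{K_\s\phi}.
\end{equation}
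Thus $v\ge w$ is a Hardy weight if and only if $\E(f)\ge\ip{g^2(1/w-1/v)}{f^2}$ on $C_c(X)$. This holds for $v=w$. If it holds for some $v\ne w$, then $J$ is transient. Conversely, if $J$ is transient, then $\E(f)\ge\eps f(x)^2$ for some $x$ and $\eps>0$, and we can take $v=w+\delta1_x$ with small $\delta>0$.
\end{proof}

\begin{remark}
Positive criticality means existence of a minimizer also for $\s>1$. Indeed, the completion of $D(L^{\s/2})$ under $\|L^{\s/2}\cdot\|$ has the reproducing kernel $K_\s$. Its embedding $\iota$ into $\ell^2(X,wm)$ satisfies $\iota\iota^*\varphi=K_\s(w\varphi)$. By \eqref{e:expand}, $1$ is an eigenvalue of $\iota\iota^*$ exactly if $\E$ vanishes at some $f\ne0$ in $\ell^2(X,ghm)$, that is, if $\ip gh<\infty$.
\end{remark}

\subsection{Critical weights}

\begin{proof}[Proof of Theorem~\ref{t:general} (b), (c), (d)]
By \eqref{e:comp}, $\sum_Xwh^2m=\ip gh=k_{2\al-\s}(o)$. If this number is finite, then $J$ has finite total weight and is recurrent. This gives (c). For $\al'<\al$ we have $k_{\al'-\s}\lesssim k_{\al-\s}$ by \eqref{e:comp}. So a null-sequence for $\al$ is one for $\al'$, which gives (d).

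We turn to (b). Let $\eta:(0,\infty)\to[0,1]$ be Lipschitz with bounded support, and put
\[
f(x)=\int\eta\,d\pi_x,\qquad d\pi_x(t)=\frac{t^{\ga-1}p_t(x,o)}{\Gamma(\ga)g(x)}\,dt .
\]
Each $\pi_x$ is a probability measure, so
\[
(f(x)-f(y))^2\le\iint(\eta(s)-\eta(t))^2\,d\pi_x(s)\,d\pi_y(t).
\]
We sum this against $J$ and use the semigroup property and $p(s+t+r)\le p(t+r)$ to get
\[
\E(f)\lesssim\iint_{s<t}(\eta(s)-\eta(t))^2(st)^{\ga-1}\int_0^\infty r^{\s-1}p(t+r)\,dr\,ds\,dt .
\]
By the Cauchy--Schwarz inequality, $(\eta(s)-\eta(t))^2\lesssim s^{-\ga/2}\int_s^t\eta'(u)^2u^{1+\ga/2}\,du$. Moreover, $\int_u^\infty\int_0^\infty t^{\ga-1}r^{\s-1}p(t+r)\,dr\,dt\lesssim R(u)$. Integrating over $s<u$ and $t>u$ we arrive at
\[
\E(f)\lesssim\int_0^\infty\eta'(u)^2u^{1+\ga}R(u)\,du .
\]
Let $I(t)=\int_1^tu^{-1-\ga}R(u)^{-1}du$ for $t\ge1$ and $I(t)=0$ for $t<1$. Choose $\eta_n=(1-I/I(n))_+$. Then $\E(f_n)\lesssim1/I(n)\to0$ and $f_n\to1$ pointwise.

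It remains to pass to finite supports. As $P_th(o)\le h(o)$, we have
\[
\ip{gh}{f_n^2}\le\ip h{gf_n}\lesssim\int_0^nt^{\ga-1}P_th(o)\,dt<\infty .
\]
Since $\E(f)\le2\ip{gh}{f^2}$ for all $f$, cutting off $f_n$ outside large finite sets gives a null-sequence.
\end{proof}

\section{Subcritical Hardy weights}\label{s:sub}

We prove transience of the Green graph in two ways. The first one bounds $K_\s$ from below by kernels of rank one. The second one transports mass to infinity along the heat flow.

\subsection{Nested lower bounds for the Green's function}

\begin{proposition}\label{p:nested}
Let $0\le\chi_0\le\chi_1\le\dots\le1$ be functions on $X$ with $\chi_0\ne0$, and let $\omega_j>0$. Assume
\[
K_\s(x,y)\ge\sum_{j\ge0}\omega_j\chi_j(x)\chi_j(y),\qquad x,y\in X .
\]
Put $M_j=\ip{\chi_j}g$ and $H_j=\sum_{i\ge j}\omega_iM_i$. If $\sum_j\omega_j/(H_jH_{j+1})<\infty$, then $w$ is subcritical.
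\end{proposition}

\begin{proof}
We have $\chi_0H_0\le h$, so $H_0<\infty$ and $H_j\to0$. Since
\begin{equation}\label{e:tele}
\frac{\omega_j}{H_jH_{j+1}}=\frac1{M_j}\Big(\frac1{H_{j+1}}-\frac1{H_j}\Big),
\end{equation}
the assumption forces $M_j\to\infty$. For $f\in C_c(X)$ let
\[
\bar f_j=\ip{\chi_jg}f/M_j,\qquad D_j=\ip{\chi_jg}{(f-\bar f_j)^2}.
\]
Then $\bar f_j\to0$, and the lower bound on $K_\s$ gives
\[
\E(f)\ge\sum_{j\ge0}\omega_jM_jD_j\ge\sum_{j\ge1}H_j(D_j-D_{j-1}).
\]
To justify the last step and to estimate the differences, write $\Delta_j=\bar f_j-\bar f_{j-1}$ and $\mu=(\chi_j-\chi_{j-1})g\ge0$. Then
\begin{align*}
D_j-D_{j-1}&=M_{j-1}\Delta_j^2+\ip\mu{(f-\bar f_j)^2}\ge0,\\
\ip\mu{f-\bar f_j}&=M_{j-1}\Delta_j .
\end{align*}
As $\ip\mu1=M_j-M_{j-1}$, the Cauchy--Schwarz inequality yields
\[
\Delta_j^2\le(M_{j-1}^{-1}-M_j^{-1})(D_j-D_{j-1}).
\]
Now $\bar f_0=-\sum_{j\ge1}\Delta_j$. By Cauchy--Schwarz, summation by parts and \eqref{e:tele},
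\[
\bar f_0^{\,2}\le\E(f)\sum_{j\ge1}\frac{M_{j-1}^{-1}-M_j^{-1}}{H_j}
\le\E(f)\Big(\frac1{M_0H_0}+\sum_{j\ge0}\frac{\omega_j}{H_jH_{j+1}}\Big).
\]
Along a null-sequence the left side would tend to $1$ and the right side to $0$. Hence $J$ is transient.
\end{proof}

On a general graph such a lower bound is provided by the paths which pass through $o$. Let $\s<1$. For $z>0$ define
\begin{gather*}
G_z(x,y)=\int_0^\infty e^{-zt}p_t(x,y)\,dt,\qquad F(z)=G_z(o,o),\\
\chi^z(x)=\Ex_xe^{-z\tau_o},\qquad d\omega(z)=z^{-\s}F(z)\,dz .
\end{gather*}
From \eqref{e:markov} we get $G_z(\cdot,o)=F(z)\chi^z$ and
\begin{equation}\label{e:via}
G_z(x,y)\ge F(z)\chi^z(x)\chi^z(y),
\end{equation}
with equality if every path from $x$ to $y$ meets $o$. Furthermore,
\begin{equation}\label{e:bala}
K_\s=\frac1{\Gamma(\s)\Gamma(1-\s)}\int_0^\infty z^{-\s}G_z\,dz .
\end{equation}

\begin{lemma}\label{l:Wstar}
Let $\s<1$, $M(z)=\ip{\chi^z}g$ and $H(z)=\int_0^zM\,d\omega$. Then each of the functions $F,M,H$ has comparable values at $z$ and $2z$, uniformly in $z$, and
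\[
W^*(p)\asymp\int_0^1\frac{d\omega}{H^2}.
\]
\end{lemma}

\begin{proof}
Let $p$ be the Laplace transform of $\nu$. Then
\[
F(z)=\int\frac{d\nu(\lambda)}{\lambda+z}\asymp U(1/z),\qquad F(z)M(z)=\int\frac{\lambda^{-\ga}}{\lambda+z}\,d\nu(\lambda).
\]
By scaling, both
\[
\lambda^{-\ga}\int_0^z\frac{\zeta^{-\s}}{\lambda+\zeta}\,d\zeta\qquad\text{and}\qquad\int_0^\infty t^{\al-1}\min\{1,tz\}^{1-\s}e^{-\lambda t}\,dt
\]
are comparable to $\lambda^{-\al}\min\{1,z/\lambda\}^{1-\s}$. Integration against $\nu$ gives
\[
H(z)\asymp\int\lambda^{-\al}\min\{1,z/\lambda\}^{1-\s}d\nu(\lambda)\asymp S(1/z).
\]
These formulas show the first claim. The second one follows by substituting $z=1/T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general} (a)]
Finiteness of $W^*(p)$ means in particular that $\s<1$. Let $z_j=2^{-j}$ and $\chi_j=\chi^{z_j}$. Since $G_z$ decreases in $z$, \eqref{e:via} and \eqref{e:bala} give the lower bound in Proposition~\ref{p:nested} with $\omega_j\asymp z_j^{1-\s}F(z_j)$. By Lemma~\ref{l:Wstar}, $H_j\asymp H_{j+1}\asymp H(z_j)$ and
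\[
\sum_j\frac{\omega_j}{H_jH_{j+1}}\asymp\int_0^1\frac{d\omega}{H^2}\asymp W^*(p)<\infty.\qedhere
\]
\end{proof}

\subsection{Transport along the heat flow}

\begin{proposition}\label{p:flow}
Let $q_t=\min\{1,(t^\ga h)^{-1}\}$. If
\[
\lim_{t\to\infty}P_t1(o)>0\qquad\text{and}\qquad\int_1^\infty P_tq_t(o)\,\frac{dt}t<\infty,
\]
then $w$ is subcritical.
\end{proposition}

\begin{proof}
Let $A_t=t^{-1}\int_t^{2t}P_r\,dr$. We first note that $A_tK_\s\lesssim K_\s$ pointwise and uniformly in $t$. Indeed, for $v\ge t$,
\[
\frac1t\int_t^{\min\{v,2t\}}(v-r)^{\s-1}\,dr\lesssim v^{\s-1},
\]
as one sees by treating $v\le4t$ and $v>4t$ separately.

Let $f\in C_c(X)$ with $0\le f\le1$. We insert $h(y)=\sum_zK_\s(y,z)g(z)m(z)$ and use $(f(x)-f(y))^2\le2(f(x)-f(z))^2+2(f(y)-f(z))^2$. This gives
\begin{equation}\label{e:triangle}
\sum_yA_t(x,y)h(y)(f(x)-f(y))^2m(y)\lesssim V_f(x)+A_tV_f(x).
\end{equation}
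The decreasing limit $u=\lim_{t\to\infty}P_t1$ satisfies $0\le u\le1$ and $P_tu=u$. Hence
\[
\big(uf-A_t(uf)\big)(x)\le\sum_yA_t(x,y)|f(x)-f(y)|m(y).
\]
For $0\le D\le1$ and $a>0$ one has $D\le aD^2+\min\{1,1/a\}$. With $a=t^\ga h(y)$ and \eqref{e:triangle} we obtain
\[
uf-A_t(uf)\le Ct^\ga(V_f+A_tV_f)+A_tq_t .
\]
Apply $P_t$ and evaluate at $o$. Note that $P_tA_t=\int_2^3P_{\rho t}\,d\rho$ and $q_t\le3^\ga q_{\rho t}$ for $\rho\le3$. Then integrate over $t\ge T$ with respect to $dt/t$.

With $\Phi(t)=P_t(uf)(o)$, which satisfies $\int_T^\infty\Phi\,dt/t<\infty$, the left side becomes $\int_2^3\int_T^{\rho T}\Phi(t)\frac{dt}t\,d\rho$. On the right side we use $\int_0^\infty t^{\ga-1}P_tV_f(o)\,dt=2\Gamma(\ga)\E(f)$. The result is
\[
\int_T^{2T}\Phi(t)\frac{dt}t\le C\E(f)+3^\ga\int_T^\infty P_tq_t(o)\frac{dt}t .
\]
Along a null-sequence, $\Phi(t)\to u(o)$. So $u(o)\log2$ would be bounded by the last term for every $T$, which is absurd.
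\end{proof}

\subsection{Graphs with a single test}

Since $R$ decreases, restricting the integral $W$ to $[T,2T]$ shows that
\begin{equation}\label{e:Rlower}
W(p)<\infty\quad\Longrightarrow\quad R(T)\gtrsim T^{-\ga}\ \text{ for }T\ge1 .
\end{equation}
On vertex-transitive graphs we also use that $p_t(x,\cdot)$ is maximal at $x$ and therefore varies slowly along the walk. Arguments of this kind are familiar from random walks on groups, see \cite{HS93}.

\begin{proof}[Proof of Theorem~\ref{t:single}]
By Theorem~\ref{t:general}~(b) we may assume $W(p)<\infty$, and we have to show subcriticality.

(i) The assumption implies $p(T)\gtrsim1/T$, so $\s<\al<1$. As $S\ge R$ and $(1/R)'=T^{\al-1}p/R^2$,
\[
W^*(p)\lesssim\int_1^\infty T^{-\ga}(1/R)'(T)\,dT\le\ga W(p).
\]
So Theorem~\ref{t:general}~(a) applies.

(ii) For $t\ge t_0$ we have $p(2t)\ge\sum_{B_t}p_t(o,\cdot)^2m\ge\kappa^3p(t)$. Let $T_j=2^jt_0$ and $\chi_j=1_{B_{T_j}}$. Integrating \eqref{e:NL} over $[T_j,T_{j+1}]$ gives the lower bound in Proposition~\ref{p:nested} with $\omega_j\asymp T_j^\s p(T_j)$. In the same way $g\gtrsim T_j^\ga p(T_j)\chi_j$. Hence $M_j\gtrsim T_j^\ga$ and $H_j\gtrsim R(T_j)$. Therefore,
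\[
\frac{\omega_j}{H_jH_{j+1}}\le\frac1{M_jH_{j+1}}\lesssim\frac1{T_{j+1}^\ga R(T_{j+1})},
\]
which is summable because $W(p)<\infty$.

(iii) We verify \eqref{e:NL}. On a vertex-transitive graph $L$ is bounded, $P_t1=1$ and $p_t(x,y)\le p_t(x,x)=p(t)$. The formula
\[
d_t(x,y)^2=1-\frac{p_t(x,y)}{p(t)}=\frac{\|p_{t/2}(x,\cdot)-p_{t/2}(y,\cdot)\|^2}{2p(t)}
\]
defines a pseudo-metric $d_t$. The numerator decreases in $t$, so $d_{t'}\lesssim d_t$ for $t\le t'\le2t$. By log-convexity of $p$,
\[
P_s\big(d_t(o,\cdot)^2\big)(o)=1-\frac{p(t+s)}{p(t)}\le\frac{2s}t\log\frac{p(t/2)}{p(t)}\lesssim\frac st .
\]
Let $B_t=\{x\mid d_{t'}(o,x)\le1/4\text{ for all }t'\ge t\}$. On $B_t\times B_t$ we have $p_t\ge\frac34p(t)$. Moreover, $1_{X\setminus B_t}\lesssim\sum_{i\ge0}d_{2^it}(o,\cdot)^2$, and hence $P_s1_{X\setminus B_t}(o)\lesssim s/t$. For a small fixed $\eps>0$ we get
\[
1/2\le P_{\eps t}1_{B_t}(o)\le p(\eps t)m(B_t)\lesssim p(t)m(B_t).
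\]

Finally, consider an arbitrary vertex-transitive graph. We claim that $w_{\s,\al'}$ is subcritical for every admissible $\al'>\al$. The equivalence can then fail only at the least parameter with $W(p)<\infty$.

For $T\ge1$ let $v_T(x)=\int_T^\infty r^{\al-1}p_r(x,o)\,dr$. Then $v_T\le R(T)$, and $v_T\lesssim k_{\al'}$ by \eqref{e:comp}. The function
\[
\phi(s)=\int_T^\infty r^{\al-1}p(r+s)\,dr,\qquad s\ge-T/2,
\]
is log-convex. It satisfies $\phi(-T/2)\le2^\al R(0)$, $\phi(0)=R(T)$ and $\phi(s)=P_sv_T(o)$ for $s\ge0$. By Markov's inequality for $R(T)-v_T$ and by \eqref{e:Rlower},
\[
\Prob_o\big(v_T(Y_t)<R(T)/2\big)\le2\Big(1-\frac{\phi(t)}{\phi(0)}\Big)\le\frac{4t}T\log\frac{\phi(-T/2)}{\phi(0)}\lesssim\frac tT\log(2T).
\]
Let $\ga'=\al'-\s$ and $T=t^{1+\eps}$, where $\eps>0$ and $\ga(1+\eps)<\ga'$. Using \eqref{e:Rlower} again, we find for $t\ge1$
\[
P_t\big(\min\{1,(t^{\ga'}k_{\al'})^{-1}\}\big)(o)\lesssim t^{-\eps}\log(2t)+t^{\ga(1+\eps)-\ga'}.
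\]
The claim follows from Proposition~\ref{p:flow}.
\end{proof}

The bounds \eqref{e:HB} concern only the vertex $o$, so they do not directly give \eqref{e:NL}. We use Proposition~\ref{p:flow} instead.

\begin{proof}[Proof of Theorem~\ref{t:power} (a)]
Fix $x$ with $|x|\ge1$. Then $p(t)\lesssim p_{t+1}(x,o)$ and $p_t(x,o)\lesssim p(t+1)$, so \eqref{e:HB} gives $\theta=d/\beta$. Summing the lower bound over $1\le|x|\le t^{1/\beta}$ shows $P_t1(o)\gtrsim1$.

Since $\al>\al_0$, there is $\eps\in(0,1)$ with $(1+\eps)(\theta-\al)<\ga$. For large $t$ let $r=t^{(1+\eps)/\beta}\le t$. We split the sum $P_tq_t(o)$ into four parts.
\begin{itemize}
\item The set $\{|x|<1\}$ has finite measure. By Cauchy--Schwarz it contributes $O(p(2t)^{1/2})$.
\item For $1\le|x|\le r$, integrating \eqref{e:HB} over the times beyond $r^\beta$ gives $h(x)\gtrsim r^{\beta(\al-\theta)}$. This part is $O(t^{(1+\eps)(\theta-\al)-\ga})$.
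\item By \eqref{e:HB}, the set $\{r<|x|\le t\}$ contributes $O(t^d\exp(-c_2t^{\eps/(\beta-1)}))$.
\item By \cite[Proposition~29]{HKPb} there is $\delta>0$ with $\int_0^{|x|}p_t(x,o)\,dt\lesssim e^{-\delta|x|}$ for large $|x|$. So the contribution of $\{|x|>t\}$, integrated over large $t$, is bounded by a multiple of $\sum_xe^{-\delta|x|}m(x)<\infty$.
\end{itemize}
All four parts are integrable at infinity with respect to $dt/t$.
\end{proof}

\section{Extremal graphs}\label{s:extremal}

In this section we prove Theorem~\ref{t:class}. For a graph of type $\psi$, a change of variables shows
\[
U_p\asymp U_\psi,\qquad R_\psi(CT)\lesssim R_p(T)\lesssim R_\psi(T/C),
\]
and $S_p\asymp S_\psi$ if $\s<1$. So each test integral is finite for $p$ exactly if it is finite for $\psi$. In view of Theorem~\ref{t:general}, Theorem~\ref{t:class} therefore follows from the next two propositions.

\subsection{Stars}
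A \emph{star} is a graph in which every edge contains the root. On a star, \eqref{e:via} is an equality off the diagonal. This is why stars are extremal for $W^*$.

\begin{proposition}\label{p:star}
For every profile $\psi$ there is a star of type $\psi$ on which $w$ is critical whenever $W^*(\psi)=\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: Construction.} Let $\psi$ be the Laplace transform of $\nu$, and choose $\lambda_0$ with $\nu((0,\lambda_0])>0$. Move the mass of $(2^{-k-1}\lambda_0,2^{-k}\lambda_0]$ to $2^{-k}\lambda_0$ for $k\ge0$, and the mass of $(\lambda_0,\infty)$ to $\lambda_0$. The Laplace transform $\tilde\psi$ of the new measure $\tilde\nu$ satisfies $\psi(2t)\le\tilde\psi(t)\lesssim\psi(t)$.

Let $\tilde F(z)=\int(\lambda+z)^{-1}d\tilde\nu(\lambda)$. The reciprocal of a Stieltjes function is a complete Bernstein function \cite[Theorems~6.2 and~7.3]{SSV12}. This means that
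\[
\frac1{\tilde F(z)}=c_0+m_0z+\int_{(0,\infty)}\frac z{z+\xi}\,d\varsigma(\xi)
\]
with $c_0,m_0\ge0$ and a measure $\varsigma$. The left side is meromorphic away from $0$, with one pole between any two consecutive poles of $\tilde F$ and no others. Hence $\varsigma=\sum_{n\ge1}b_n\delta_{\xi_n}$, where $b_n>0$ and $\xi_1>\xi_2>\dots$ is a finite sequence or tends to $0$. As $z\to\infty$ we have $1/\tilde F(z)=z/\psi(0)+O(1)$. So $m_0>0$ and $\sum_nb_n<\infty$.

Take the star with center $o=0$, leaves $n\ge1$ and
\[
b(0,n)=b_n,\qquad m(0)=m_0,\qquad m(n)=b_n/\xi_n,\qquad c=c_01_0 .
\]
Its Laplacian is bounded. The equation $(L+z)G_z(\cdot,0)=1_0/m_0$ at the leaves gives $\chi^z(n)=\xi_n/(z+\xi_n)$, and at the center it gives $F=\tilde F$. Thus $p=\tilde\psi$, and the star is of type $\psi$. If it is finite, then $J$ is recurrent. So we assume that it is infinite.

\emph{Step 2: The case $\s\ge1$.} Let $\vartheta_0=0$ and let $\vartheta_n$, $n\ge1$, be independent exponential variables with rates $\xi_n$. Applying \eqref{e:markov} twice, we get for $n\ne k$
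\[
K_\s(n,k)=\frac1{\Gamma(\s)}\,\Ex\int_0^\infty(\vartheta_n+\vartheta_k+r)^{\s-1}p(r)\,dr .
\]
In particular $k_\s\ge k_\s(0)$, and $K_\s(n,k)\lesssim k_\s(n)+k_\s(k)\lesssim k_\s(n)k_\s(k)$. So the total weight of $J$ is at most a multiple of $\ip{k_\s}g^2=h(0)^2<\infty$, and $J$ is recurrent.

\emph{Step 3: The case $\s<1$.} Put $\xi_0=2\xi_1$ and
\begin{gather*}
\Omega_n=\omega((0,\xi_n]),\qquad\omega_n=\Omega_n-\Omega_{n+1},\qquad\mu_n=g(n)m(n),\\
M_n=\sum_{k\le n}\mu_k,\qquad H_n=\sum_{i\ge n}\omega_iM_i=\sum_k\mu_k\Omega_{\max\{n,k\}} .
\end{gather*}
Let $M^*(z)=M_n$ for $z\in(\xi_{n+1},\xi_n]$. Since $\chi^z(k)\ge1/2$ for $z\le\xi_k$, we have $M^*\le2M$. Therefore $H^*(z)=\int_0^zM^*d\omega\le2H(z)$, and $H^*(\xi_n)=H_n$. By \eqref{e:tele} and Lemma~\ref{l:Wstar},
\begin{equation}\label{e:resist}
\sum_n\frac{\omega_n}{H_nH_{n+1}}=\int_0^{\xi_0}\frac{d\omega}{(H^*)^2}\ge\frac14\int_0^{\xi_0}\frac{d\omega}{H^2}=\infty .
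\end{equation}
For $n<k$, equality in \eqref{e:via} and monotonicity of $F$ give
\[
K_\s(n,k)\lesssim\int_0^\infty\frac{\xi_k}{z+\xi_k}\,d\omega(z)\le\Omega_k+\frac{F(\xi_k)\xi_k^{1-\s}}\s\lesssim\Omega_k .
\]
For $f\in C_c(X)$ and $\Phi_n=\sum_{k\le n}\mu_kf(k)$ we infer
\begin{align*}
\E(f)&\lesssim\frac12\sum_{n,k}\mu_n\mu_k\Omega_{\max\{n,k\}}(f(n)-f(k))^2\\
&=\sum_n\mu_nH_nf(n)^2-\sum_n\omega_n\Phi_n^2 .
\end{align*}
Let $v_n=H_nf(n)$. Summing the inequalities
\[
\omega_n\Phi_n^2\ge2\Phi_n(v_n-v_{n+1})-(v_n-v_{n+1})^2/\omega_n
\]
by parts yields
\begin{align*}
\E(f)&\lesssim\sum_n\frac{(v_n-v_{n+1})^2}{\omega_n}-\sum_n\mu_nH_nf(n)^2\\
&=\sum_n\frac{H_nH_{n+1}}{\omega_n}(f(n)-f(n+1))^2 .
\end{align*}
The last step is the ground state transform. It follows from $H_n-H_{n+1}=\omega_nM_n$ and the identity $(Ax-By)^2=AB(x-y)^2+(A-B)(Ax^2-By^2)$. The right side is the energy of a half-line, which has infinite total resistance by \eqref{e:resist}. This half-line is recurrent, and hence so is $J$.
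\end{proof}

\subsection{Half-lines}
For the other test we build a birth and death chain whose position records the elapsed time.

\begin{proposition}\label{p:line}
For every profile $\psi$ there is a nearest neighbor graph on $\N_0$ of type $\psi$, with $c=0$ and bounded Laplacian, on which $w$ is subcritical whenever $W(\psi)<\infty$.
\end{proposition}

\begin{proof}
We may assume $\psi(0)=1$. In this proof $R$ refers to $\psi$. Define $t_n$ by $\psi(t_n)=2^{-n}$ and let $\delta_n=t_{n+1}-t_n$. By log-convexity, $(\delta_n)$ is non-decreasing. We set
\[
o=0,\qquad m(n)=2^n,\qquad b(n,n+1)=2^n/\delta_n .
\]
The Laplacian is bounded, so $P_t1=1$.

\emph{Step 1: Upper bound on $p$.} We use Nash's method, in the form which is standard for Faber--Krahn inequalities, cf.\ \cite{Gri94}. Let $f=p_{t/2}(\cdot,0)$. Then $\sum fm=1$, so $f(k)\le2^{-k}$. Moreover, $\|f\|^2=p(t)$ and $Q(f)=-p'(t)$. For $k\le n$,
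\[
2^{k/2}f(k)\le2^{k/2}f(n+1)+\sum_{j=k}^n2^{-(j-k)/2}\,2^{j/2}|f(j)-f(j+1)| .
\]
Young's inequality, the monotonicity of $(\delta_j)$ and $\sum_{k>n}2^kf(k)^2\le2^{-n-1}$ give
\[
p(t)\le-C_0\delta_np'(t)+3\cdot2^{-n-1}
\]
with an absolute constant $C_0$. So $(\log p)'\le-1/(2C_0\delta_n)$ as long as $p\ge3\cdot2^{-n}$. By induction, $p(2C_0t_n)\le6\cdot2^{-n}$. Hence $p(2C_0t)\le12\psi(t)$.

\emph{Step 2: Lower bounds.} The chain jumps from $i$ to $i+1$ at rate $1/\delta_i$. The times spent at the vertices $i$ before the first such jump are independent and exponential with means $\delta_i$. Therefore, for $n<k$,
\begin{equation}\label{e:hit}
\Prob_n(\tau_k\le t)\le e\,\Ex_ne^{-\tau_k/t}\le e\prod_{i=n}^{k-1}\Big(1+\frac{\delta_i}t\Big)^{-1}\le\frac{et}{t_k-t_n}.
\end{equation}
Also, $\Ex_0\tau_n=\sum_{i<n}m(\{0,\dots,i\})/b(i,i+1)\le2t_n$. Thus
\begin{equation}\label{e:hit2}
\Prob_0(t_n/12\le\tau_n\le8t_n)\ge1/2 .
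\end{equation}
Given $n$ and $s>0$, choose $k\ge n$ with $t_k\le t_n+3s<t_{k+1}$. By \eqref{e:hit}, $\Prob_n(Y_{s/2}\le k)\ge1-e/6\ge1/2$. By Cauchy--Schwarz,
\[
p_s(n,n)=\|p_{s/2}(n,\cdot)\|^2\ge2^{-k-3}\ge\psi(t_n+3s)/8 .
\]
For $n=0$ this shows, together with Step~1, that the graph is of type $\psi$. With \eqref{e:markov} and \eqref{e:hit2} it also gives
\begin{equation}\label{e:hlower}
h(n)=\frac1{\Gamma(\al)}\Ex_0\int_0^\infty(\tau_n+s)^{\al-1}p_s(n,n)\,ds\gtrsim R(t_n).
\end{equation}

\emph{Step 3: $R(t_n)\lesssim R(t_{n+1})$.} We have $R(t_n)-R(t_{n+1})\lesssim2^{-n}\delta_nt_{n+1}^{\al-1}$. Since $t_{n+1}+\delta_n\le\min\{t_{n+2},2t_{n+1}\}$, integration over $[t_{n+1},t_{n+1}+\delta_n]$ shows $R(t_{n+1})\gtrsim2^{-n}\delta_nt_{n+1}^{\al-1}$.

\emph{Step 4: Subcriticality.} Fix an integer $N>\ga$. Split the indices $i<n+N$ into residue classes modulo $N$. By monotonicity, the $\delta_i$ in each class add up to at least $t_n/N$. So \eqref{e:hit} gives
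\[
\Prob_0(Y_t\ge n+N)\le e\Big(1+\frac{t_n}{Nt}\Big)^{-N},
\]
and therefore, for $n\ge1$,
\[
\int_0^\infty\Prob_0(Y_t\ge n+N)\frac{dt}{t^{1+\ga}}\lesssim t_n^{-\ga}.
\]
Let $\rho_n=1/R(t_n)$. By \eqref{e:hlower} and Step~3,
\[
1/h(k)\lesssim\rho_{(k-N)_+}=\rho_0+\sum_{n\ge1}(\rho_n-\rho_{n-1})1_{\{k\ge n+N\}} .
\]
Consequently,
\begin{align*}
\int_1^\infty P_t(1/h)(0)\frac{dt}{t^{1+\ga}}&\lesssim1+\sum_{n\ge1}(\rho_n-\rho_{n-1})t_n^{-\ga}\\
&\le1+\ga\int_{t_1}^\infty\frac{dT}{T^{1+\ga}R(T)} .
\end{align*}
This is finite if $W(\psi)<\infty$, and Proposition~\ref{p:flow} finishes the proof.
\end{proof}

\section{Examples and applications}\label{s:examples}

We now evaluate the tests for several classes of graphs.

\subsection{Power laws and logarithmic corrections}

\begin{proof}[End of the proof of Theorem~\ref{t:power}]
We have $R(T)\asymp T^{\al-\theta}$, so $W(p)=\infty$ exactly for $\al\le\al_0$. Theorem~\ref{t:general} gives the assertions for $\al\le\al_0$, and it shows that the weight is never positive critical for $\al>\al_0$.

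If $\theta\le1$, then $\s<1$ and $U(T)\lesssim T^{1-\theta}\log(2T)$. As $S\ge R$, we get $W^*(p)<\infty$ for $\al>\al_0$.

Let $\theta>1$ and $\s<1$, so that $U\asymp1$. If $\ga+1\le\theta$, then $S(T)\lesssim T^{\s-1}\log(2T)$ and $W^*(p)=\infty$. If $\ga+1>\theta$, then $S(T)\asymp T^{\al-\theta}$. Altogether, $W^*(p)<\infty$ if and only if $\al>\theta-(1-\s)/2$. This is also true for $\s\ge1$, where both conditions fail.

Now (b) follows from Theorem~\ref{t:general}~(a), and (c) follows from Theorem~\ref{t:class} with $\psi(t)=(1+t)^{-\theta}$.
\end{proof}

\begin{example}
Let $c=0$ and $m(x)=\sum_yb(x,y)$, and assume $b(x,y)\gtrsim m(x)$ on all edges. Suppose the graph satisfies volume doubling and the Poincar\'e inequality. By Delmotte's Gaussian estimates \cite{Del99}, \eqref{e:NL} holds for the balls of radius $\sqrt t/2$, and $p(t)\asymp1/V(\sqrt t)$, where $V(r)$ is the measure of the $r$-ball around $o$. So Theorems~\ref{t:general} and~\ref{t:single} classify all weights $w_{\s,\al}$ in terms of $V$, without Ahlfors regularity.

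For instance, let $V(r)\asymp r^d(\log r)^q$ with $d>2\s$. Then $w_{\s,\al}$ is subcritical for $\al>\al_0=d/4+\s/2$. The weight $w_{\s,\al_0}$ is positive critical for $q>1$, null-critical for $|q|\le1$ and subcritical for $q<-1$. Thus the family contains no optimal weight if $|q|>1$.
\end{example}

\subsection{Vertex-transitive graphs}
Here the width of the null-critical phase detects whether the spectral dimension exists.

\begin{corollary}
On a vertex-transitive graph with $\s<\al_{\max}<\infty$ one has $\al_1=\al_0$ if and only if $\log p(t)/\log t$ converges as $t\to\infty$.
\end{corollary}

\begin{proof}
Since $p$ decreases, $\theta=\al_{\max}$ is the limit inferior of $-\log p(t)/\log t$. If the limit exists, then $W(p)<\infty$ for all $\al\in(\al_0,\theta)$, and Theorem~\ref{t:single} gives $\al_1=\al_0$.

Otherwise there is $\theta_2>\theta$ with $p(T)\le T^{-\theta_2}$ along a sequence $T\to\infty$. For $\al<\theta_1<\theta$ and $t\ge T$ we have $p(t)\lesssim\min\{t^{-\theta_1},T^{-\theta_2}\}$. Hence $R(T)\lesssim T^{-\theta_2(1-\al/\theta_1)}$ along this sequence. Note that $\theta_2(1-\al_0/\theta)>\al_0-\s$. So if $\al>\al_0$ is close to $\al_0$ and $\theta_1$ is close to $\theta$, then $T^\ga R(T)\to0$ along the sequence. By \eqref{e:Rlower}, $W(p)=\infty$, and therefore $\al_1>\al_0$.
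\end{proof}

The last example is a hierarchical Laplacian, cf.\ \cite{BGPW14}. It shows that the exception in Theorem~\ref{t:single} cannot be removed.

\begin{example}\label{ex:hier}
Let $\theta>\s$ and $\al=(2\theta+\s)/3$, so that $\ga=2(\theta-\al)$. Let $X=\bigoplus_\N\Z/2\Z$, $m=1$, $o=0$ and $T_k=2^{2^k}$. Exhaust $X$ by subgroups $\{0\}=X_0\subseteq X_1\subseteq\dots$ with $|X_k|\asymp T_k^\theta$. Let $\Pi_k$ be the operator which averages over the cosets of $X_k$. Then
\[
L=\sum_{k\ge0}(T_k^{-1}-T_{k+1}^{-1})(I-\Pi_{k+1})=\sum_{k\ge0}T_k^{-1}(\Pi_k-\Pi_{k+1})
\]
is the Laplacian of a vertex-transitive graph. For $a<\theta$ we have $K_a=\sum_k(T_k^a-T_{k-1}^a)\Pi_k$ with $T_{-1}=0$. So $k_a\asymp T_l^{a-\theta}$ on $X_l\setminus X_{l-1}$, and $K_\s(x,y)=k_\s(y)$ for $x\in X_k$ and $y\notin X_k$. For large $k$ this gives
\[
\E(1_{X_k})=\sum_{X_k}g\sum_{X\setminus X_k}k_\s g\asymp T_k^\ga T_{k+1}^{\al-\theta}=1 .
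\]
Hence $w_{\s,\al}$ is critical.

On the other hand, $p(t)\gtrsim T_k^{-\theta}e^{-t/T_k}$ for large $k$. For $T_k\le T\le T_{k+1}$ we get
\[
R(T)\gtrsim T_k^{-\ga/2}e^{-2T/T_k}\qquad\text{and}\qquad R(T)\ge R(T_{k+1})\gtrsim T_k^{-\ga}.
\]
Let $\ell_k=\frac\ga8\log T_k$. We use the first bound for $T\le\ell_kT_k$ and the second one for larger $T$. Then $[T_k,T_{k+1}]$ contributes $O(T_k^{-\ga/4}+\ell_k^{-\ga})$ to $W(p)$. As $\ell_k\asymp2^k$, we obtain $W(p)<\infty$.

By Theorems~\ref{t:general} and~\ref{t:single}, on this graph $\al_0=(\theta+\s)/2$ is strictly smaller than $\al_1=(2\theta+\s)/3$, and all weights with parameter in $(\al_0,\al_1]$ are optimal.
\end{example}

\end{document}
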